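\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Minimum and average degree forcing a complete graph immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for large $t$, minimum degree $1.94t$ forces a strong immersion of $K_t$ in a simple graph. The previous bounds were $11t+7$ for strong immersions (Dvo\v{r}\'ak and Yepremyan) and $7t+7$ for immersions (Gauthier, Le and Wollan). Dvo\v{r}\'ak and Yepremyan asked whether minimum degree $t$ forces an immersion of $K_t$. It does not: at least $\frac{23}{22}t-O(1)$ is needed. We also determine the extremal function asymptotically. As $t\to\infty$, the largest number of edges in a graph with $n\ge t$ vertices and no (strong) immersion of $K_t$ is $(1+o(1))(tn-t^2/2)$. Finally, for large $t$ such graphs have chromatic number less than $1.47t$, which improves the bound $3.54t+4$.
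\end{abstract}

\section{Introduction}

All \emph{graphs} considered here are finite, simple and non-empty.

Hadwiger's conjecture prompted a long study of the conditions that force a complete graph as a minor or as a topological minor. We are concerned with the corresponding questions for immersions. An \emph{immersion} of a graph $H$ in a graph $G$ represents the vertices of $H$ by distinct vertices of $G$, called \emph{branch vertices}, and the edges of $H$ by pairwise edge-disjoint paths joining the appropriate branch vertices. It is \emph{strong} if no branch vertex is an internal vertex of one of these paths.

\begin{conjecture}[Lescure and Meyniel~\cite{LM}, Abu-Khzam and Langston~\cite{AL}]\label{conj}
A graph of chromatic number at least $t$ contains an immersion of $K_t$.
\end{conjecture}

Lescure and Meyniel in fact asked for a strong immersion. The conjecture holds for $t\le 7$~\cite{LM,DKMO} and for graphs of independence number two~\cite{Dahlke,DW}. Liu, Wang and Yang~\cite{LWY} proved it asymptotically for graphs without a fixed complete bipartite subgraph.

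The known general bounds rely on degrees. Denote by $f(t)$ the least integer such that minimum degree at least $f(t)$ forces an immersion of $K_t$. Then $f(t)=t-1$ for $t\le 7$~\cite{LM,DKMO}, while constructions of Seymour, of DeVos et al.~\cite{DDF} and of Collins and Heenehan~\cite{CH} give $f(t)\ge t$ for $t\ge8$. This led to the following question, which is also Question~4.2 in the survey~\cite{Letzter}. A positive answer would imply Conjecture~\ref{conj}.

\begin{problem}[Dvo\v{r}\'ak and Yepremyan~\cite{DY}]\label{prob}
Does $f(t)\le t$ hold for all $t$?
\end{problem}

DeVos et al.~\cite{DDF} proved that minimum degree $200t$ forces a strong immersion of $K_t$, and Dvo\v{r}\'ak and Yepremyan~\cite{DY} reduced this to $11t+7$. For immersions that need not be strong, Gauthier, Le and Wollan~\cite{GLW} obtained $f(t)\le 7t+7$, and showed that chromatic number $3.54t+4$ suffices. Our main result is the following.

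\begin{theorem}\label{thm-main}
For all sufficiently large $t$, every graph of minimum degree at least $1.94t$ contains a strong immersion of $K_t$.
\end{theorem}

\begin{corollary}\label{cor}
For all sufficiently large $t$, every graph of chromatic number at least $1.47t$ contains a strong immersion of $K_t$.
\end{corollary}

The constant in Theorem~\ref{thm-main} cannot be lowered to $1+o(1)$.

\begin{theorem}\label{thm-lower}
For every positive integer $r$, there is a $(23r-1)$-regular graph with $48r$ vertices that contains no immersion of $K_{22r+1}$.
\end{theorem}

Thus the answer to Problem~\ref{prob} is negative already for $t=45$, and $f(t)\ge\frac{23}{22}t-23$ for all $t$. For the number of edges, we obtain an asymptotically optimal bound.

\begin{theorem}\label{thm-edges}
For every $\eps>0$ and all sufficiently large $t$, every graph with $n\ge t$ vertices and at least $tn-t^2/2$ edges contains a strong immersion of a complete graph on at least $(1-\eps)t$ vertices.
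\end{theorem}

The join of $K_{t-2}$ and an independent set has $(t-2)n-\binom{t-1}{2}$ edges and only $t-2$ vertices of degree at least $t-1$. Hence the extremal function for immersions of $K_t$, strong or not, is $(1+o(1))(tn-t^2/2)$, uniformly in $n\ge t$. In particular, the average degree needed to force $K_t$ is $(2+o(1))t$, whereas for large $t$ the minimum degree needed lies between $1.045t$ and $1.94t$. We do not determine the asymptotics of $f(t)$, and Conjecture~\ref{conj} remains open. Our upper bounds do not supersede those of~\cite{DY,GLW} for small $t$.

Section~\ref{sec-prelim} collects the tools and reduces the upper bounds to graphs with $O(t)$ vertices. Theorems~\ref{thm-main} and~\ref{thm-edges} and Corollary~\ref{cor} are proved in Section~\ref{sec-main}. Section~\ref{sec-lower}, which can be read independently, contains the proof of Theorem~\ref{thm-lower}.

\section{Preliminary results}\label{sec-prelim}

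Let $\si(G)$ be the largest order of a complete graph strongly immersed in $G$. If $J$ is strongly immersed in $G$, then $\si(G)\ge\si(J)$. For $Y\subseteq V(G)$, let $e(Y)$ be the number of edges of $G[Y]$, let $\partial Y$ be the set of edges leaving $Y$, and let $\vol Y=\sum_{v\in Y}\deg v$. For a function $\alpha$ on the vertices, we write $\alpha(Y)=\sum_{v\in Y}\alpha(v)$.

A \emph{flow from $\alpha$ to $\beta$} is an antisymmetric real function $F$ on the oriented edges whose net outflow at each vertex $v$ is $\alpha(v)-\beta(v)$. Suppose that $\alpha$ and $\beta$ have the same sum. By the max-flow min-cut theorem, such a flow with $|F(e)|\le c$ for all edges $e$ exists if and only if $\alpha(Y)-\beta(Y)\le c|\partial Y|$ for all $Y$. We also need the following two results.

\begin{theorem}[Dvo\v{r}\'ak and Yepremyan~\cite{DY}]\label{thm-DY}
If $\si(G)<t$, then $G$ has a vertex of degree less than $11t+7$. Consequently, $e(Y)\le18t|Y|$ for all $Y\subseteq V(G)$.
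\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm-kahn}
For all $R,\delta>0$ there is $\alpha>0$ with the following property. Let a hypergraph with edges of size at most $R$ have non-negative edge weights with sum $W$. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two distinct vertices have total weight at most $\alpha$. Then the hypergraph has a matching of size at least $(1-\delta)W$.
\end{theorem}

By the next observation, it is enough to immerse an almost complete graph.

\begin{lemma}\label{lem-complete}
If $\gamma>0$ and $J$ has $m$ vertices and at most $\gamma^2m^2$ non-adjacent pairs, then $\si(J)\ge(1-4\gamma)m-1$.
\end{lemma}
\begin{proof}
We can assume that the bound is positive. Discard the at most $2\gamma m$ vertices with more than $\gamma m$ non-neighbors. Split the rest into sets $A$ and $B$ with $|B|=\lceil2\gamma m\rceil$. Join the non-adjacent pairs $x,y\in A$ one at a time by edge-disjoint paths $xby$ with $b\in B$. This is possible, since at each step fewer than $\gamma m$ of the pairs $xb$ are non-edges or already used, and the same holds for $y$.
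\end{proof}

Next, we deal with large expanding graphs. Expanders in the style of Koml\'os and Szemer\'edi~\cite{KS} were applied to immersions in~\cite{LWY}. We use a polynomial rate of edge expansion, and route along random walks. The decay estimate~\eqref{eq-decay} below is a standard spectral profile argument, see Goel, Montenegro and Tetali~\cite{GMT}. Given $t$, let
\[\psi(s)=\min(s,\,t^{0.2}s^{0.9})\qquad(s\ge0).\]
This function is increasing, concave and subadditive.

\begin{lemma}\label{lem-large}
For all $\kappa,\eta>0$ there is $C$ such that the following holds for $t\ge C$. Let $H$ have $n\ge Ct$ vertices, at most $18tn$ edges, minimum degree at least $t/3$, and at least $n/2$ vertices of degree at least $t$. If $|\partial Y|\ge\kappa\psi(\vol Y)$ whenever $\vol Y\le\frac12\vol V(H)$, then $\si(H)\ge(1-\eta)t$.
\end{lemma}
\begin{proof}
Implicit constants in this proof depend only on $\kappa$. Let $N=n/t$, $D=\lceil N^{1/4}\rceil$ and $M=\vol V(H)=\Theta(t^2N)$. We use the inner product $\langle g,h\rangle=\sum_v g(v)h(v)\deg v$ and its norm. The \emph{lazy walk} stays put with probability $1/2$, and otherwise moves to a uniformly random neighbor. Its transition operator $P$ is self-adjoint with spectrum in $[0,1]$.

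Fix a vertex $u$. Let $\mu_i$ be the distribution after $i$ steps of the lazy walk started at a uniformly random neighbor of $u$. Put $g_i(v)=\mu_i(v)/\deg v-1/M$ and $a_i=\|g_i\|^2$. We claim that
\begin{equation}\label{eq-decay}
a_i=O\bigl(t^{-2}(i+1)^{-5}\bigr).
\end{equation}
We have $a_0\le9/t^2$ and $g_{i+1}=Pg_i$. Writing $\mathcal E(g)=\sum_{vw\in E(H)}(g(v)-g(w))^2$, we get
\[a_i-a_{i+1}\ge\langle g_i,(I-P)g_i\rangle=\mathcal E(g_i)/2.\]
Suppose that $a_i>0$, and let $m$ be a median of $g_i$ with respect to the weights $\deg v$. Then $\sum_v|g_i(v)-m|\deg v\le\sum_v|g_i(v)|\deg v\le2$. Also $\|g_i-m\|^2\ge a_i$, since $\langle g_i,1\rangle=0$. Hence the functions $g^\pm=\max(0,\pm(g_i-m)-a_i/8)$ satisfy $\|g^+\|^2+\|g^-\|^2\ge a_i/2$, and each has support of volume at most $\min(M/2,16/a_i)$. Every subset $Y$ of either support therefore satisfies $|\partial Y|\ge\Phi\vol Y$, where $\Phi=\kappa(t^2a_i/16)^{0.1}$. For $g\in\{g^+,g^-\}$, integrating over the level sets of $g^2$ and applying the Cauchy--Schwarz inequality gives
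\[\Phi\|g\|^2\le\sum_{vw\in E(H)}|g(v)^2-g(w)^2|\le\sqrt{2\mathcal E(g)}\,\|g\|.\]
Thus $\mathcal E(g_i)\ge\mathcal E(g^+)+\mathcal E(g^-)\ge\Phi^2a_i/4$. It follows that $z_i=t^2a_i$ satisfies $z_{i+1}\le z_i(1-cz_i^{0.2})$ for some $c=c(\kappa)>0$. So either $z_{i+1}=0$ or $z_{i+1}^{-0.2}\ge z_i^{-0.2}+c/5$, and~\eqref{eq-decay} follows.

Let $h(v)=\sum_{i=0}^D\mu_i(v)/\deg v$. By~\eqref{eq-decay}, $\|h\|\le\sum_{i=0}^D(\sqrt{a_i}+M^{-1/2})=O(1/t)$. Hence the first $D$ steps of our lazy walk have the following properties.
\begin{itemize}
\item[(i)] The total variation distance of $\mu_D$ from the stationary distribution is at most $\sqrt{Ma_D}=O(N^{-1/8})$.
\item[(ii)] A vertex $x$ is visited with probability at most $h(x)\deg x=O(\sqrt{\deg x}/t)$.
\item[(iii)] An edge $vw$ is used with probability at most $(h(v)+h(w))/2$. Thus the squares of these probabilities sum to $O(t^{-2})$.
\end{itemize}

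Choose $x_1,\ldots,x_t$ independently and uniformly among the vertices of degree at least $t$. Independently for each $i$, choose distinct neighbors $u_{ij}$ ($j\ne i$) of $x_i$ uniformly at random. Let $W_{ij}$ be the walk that goes from $x_i$ to $u_{ij}$, then to a uniformly random neighbor of $u_{ij}$, and then makes $D$ lazy steps. Given all $x_i$ and $u_{ij}$, we generate the pairs $(W_{ij},W_{ji})$ for $i<j$ independently. By (i), we can couple the two walks of each pair so that their ends differ with probability $O(N^{-1/8})$.

The distribution of $x_i$ is at most a constant multiple of the stationary one, and so $W_{ij}$ uses any given edge with probability $O(D/M)$. Consider the following events concerning $W_{ij}$.
\begin{itemize}
\item It contains $x_{i'}$ for some $i'\ne i$. As $W_{ij}$ is independent of $x_{i'}$, this has probability $O(tD/n)=O(D/N)$.
\item It returns to $x_i$. The expected degree of $x_i$ is $O(t)$, so by (ii) this has probability $O(t^{-1/2})$.
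\item It shares an edge with some $W_{i'j'}$, where $i'\ne i$ and $\{i',j'\}\ne\{i,j\}$. Two such walks are independent, so this has probability $O(t^2D^2/M)=O(D^2/N)$.
\item It shares an edge not incident with $x_i$ with some $W_{ij'}$, where $j'\ne j$. Given $x_i$, $u_{ij}$ and $u_{ij'}$, the two walks are independent. Their second edges can coincide only in $u_{ij}u_{ij'}$, which has probability $O(t^{-2})$. By (iii) and the Cauchy--Schwarz inequality, the second edge of one lies in the lazy part of the other with probability $O(t^{-3/2})$, and the lazy parts share an edge with probability $O(t^{-2})$. Summing over $j'$ gives $O(t^{-1/2})$.
\end{itemize}
Let $J$ be the graph on $\{1,\ldots,t\}$ in which $ij$ is an edge if $W_{ij}$ and $W_{ji}$ have the same end and none of these events occurs for either of them. Choosing a path from $x_i$ to $x_j$ in $W_{ij}\cup W_{ji}$ for each edge $ij$ gives a strong immersion in $H$ of $J$ without its isolated vertices. The expected number of non-adjacent pairs of $J$ is $O((N^{-1/8}+t^{-1/2})t^2)$. For large $C$, the claim follows from Lemma~\ref{lem-complete}.
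\end{proof}

To treat minimum and average degree together, we count edges with truncated degrees. For $0<d\le\infty$ and $X\subseteq V(G)$, let
\[e_d(X)=\frac12\sum_{v\in X}\min(\deg_{G[X]}v,\,d).\]
Note that $e_d(X)\le e_\infty(X)=e(X)\le|X|^2/2$. Moreover, for $Y\subseteq X$, at least $e_d(X)-e_d(Y)-e_d(X\setminus Y)$ edges join $Y$ to $X\setminus Y$.

\begin{lemma}\label{lem-reduce}
For every $\eta\in(0,1/10]$ there is $C$ such that the following holds for $t\ge C$, $a\ge t/2$ and $0<d\le\infty$. Suppose that $e_d(V(G))\ge a|V(G)|$ and $\si(G)<(1-\eta)t$. Then $G$ has an induced subgraph $H$, say with $n$ vertices, such that $e_d(V(H))\ge(a-\eta t)n$, the minimum degree of $H$ is at least $a-\eta t$, and either $n\le Ct$ or fewer than $n/2$ vertices have degree at least $t$ in $H$.
\end{lemma}
\begin{proof}
Let $b(y)=\psi(ty)\le ty$. Choose a minimal non-empty set $X$ with $e_d(X)\ge a|X|-\eta b(|X|)$, and let $H=G[X]$. Clearly $n\ge2$. By minimality, every $v\in X$ satisfies $\deg_Hv\ge e_d(X)-e_d(X\setminus\{v\})\ge a-\eta t\ge t/3$.

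It remains to check the last assertion, and we can assume that $n\ge2t$. We take boundaries and volumes in $H$. Let $Y\subset X$ have size $y$, where $1\le y\le n/2$. Since $n-y\ge\max(t,y)$, concavity gives
\[b(n)-b(n-y)\le0.9\,y\,\frac{b(n-y)}{n-y}\le0.9\,b(y).\]
The minimality of $X$ now yields $|\partial Y|\ge\eta(b(y)+b(n-y)-b(n))\ge\eta b(y)/10$. By Theorem~\ref{thm-DY}, $\vol Y\le36ty+|\partial Y|$, and so
\[\psi\bigl(\min(\vol Y,\vol(X\setminus Y))\bigr)\le36b(y)+|\partial Y|\le(1+360/\eta)|\partial Y|.\]
The assertion follows from Lemma~\ref{lem-large} with $\kappa=(1+360/\eta)^{-1}$.
\end{proof}

\section{The Proofs of Theorems~\ref{thm-main} and~\ref{thm-edges}}\label{sec-main}

We begin with a sketch. The arguments of~\cite{DDF,DY,GLW} split off vertices until a dense configuration appears. We instead use Lemma~\ref{lem-reduce} to pass to a graph with $O(t)$ vertices, and take a densest subgraph of it. There we find one signed distribution to which every large neighborhood can be sent by a flow of size $O(t^{-2})$ on each edge. The differences of these flows connect the neighborhoods to each other. Finally, we choose the branch vertices at random and round the flows to paths.

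The total flow through an edge can be bounded in two ways. Counting the non-adjacent pairs gives Theorem~\ref{thm-edges}. Using the cancellation in the differences is better when the subgraph is not too small, and the two bounds together give Theorem~\ref{thm-main}.

\begin{definition}
A \emph{pool} in a graph $H$ is a set $U$ of more than $t$ vertices, each of degree at least $t$. Given a pool, let $p=t/|U|$, let $q(v)=1-p$ for $v\in U$, and let $q(v)=1$ otherwise. For $x\in U$, let $\nu_x$ be the probability distribution on $N(x)$ given by $\nu_x(v)=q(v)/q(N(x))$.
\end{definition}

For every $x\in U$, we have
\begin{equation}\label{eq-first}
q(N(x))=\deg x-p|U\cap N(x)|\ge p|U\setminus N(x)|.
\end{equation}

\begin{lemma}\label{lem-round}
For all $C,\eps>0$, the following holds for large $t$. Let $H$ be a graph with $n\le Ct$ vertices and a pool $U$ of size at least $(1+\eps)t$. Suppose that for each unordered pair of distinct non-adjacent vertices $x,y\in U$ there is a flow $F_{xy}$ from $\nu_x$ to $\nu_y$, and that every edge $e$ satisfies
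\[\max_{xy}|F_{xy}(e)|\le\frac4{t^2}\qquad\text{and}\qquad\sum_{xy}|F_{xy}(e)|\le\frac{(1-p)^2}{p^2}.\]
Then $\si(H)\ge(1-\eps)t$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ small in terms of $\eps$. Implicit constants may depend on $C$, $\eps$ and $\delta$. In particular, $1/q(v)=O(1)$ and $\nu_x(v)=O(1/t)$.

Consider one flow $F=F_{xy}$. By cancelling flow around cycles, we can assume that the oriented edges with positive flow form an acyclic digraph. Let $T(v)$ be the sum of $\nu_x(v)$ and the flow entering $v$. This equals the sum of $\nu_y(v)$ and the flow leaving $v$. Generate a random path as follows. Start at a vertex with distribution $\nu_x$. At a vertex $v$, stop with probability $\nu_y(v)/T(v)$, and follow an edge $vw$ of positive flow with probability $F(vw)/T(v)$. By induction along the acyclic order, the path visits $v$ with probability $T(v)$. Hence it uses an edge $e$ with probability $|F(e)|$, and its last vertex has distribution $\nu_y$.

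The expected length of the path is at most $2C^2$, so the length exceeds $2C^2/\delta$ with probability at most $\delta$. The path visits a vertex $v$ with $T(v)<\delta/n$ with probability at most $\delta$. It visits $x$ or $y$ with probability at most $8n/t^2\le\delta$, since $\nu_x(x)=\nu_y(y)=0$. Discard all these outcomes. Each remaining outcome $v_1\ldots v_r$ gives a path $P=xv_1\ldots v_ry$ with $r=O(1)$. Its probability is
\[\omega(P)=\nu_x(v_1)\cdot\prod_{i=1}^{r-1}\frac{F(v_iv_{i+1})}{T(v_i)}\cdot\frac{\nu_y(v_r)}{T(v_r)}=O(t^{-r}).\]
For each pair $xy$, these probabilities sum to a number in $[1-3\delta,1]$.

Let $S$ contain each vertex of $U$ independently with probability $p$. Thus every vertex $v$ lies outside $S$ with probability $q(v)$. Give the path $P$ the weight $w(P)=\omega(P)/\prod_{i=1}^rq(v_i)$ if $V(P)\cap S=\{x,y\}$, and weight $0$ otherwise. Form a hypergraph whose vertices are the pairs of vertices of $H$, with a hyperedge $E(P)\cup\{xy\}$ of weight $w(P)$ for each $P$. The \emph{load} of a pair $z$ is the total weight of the hyperedges containing it. Conditionally on $S\cap z$, the expected load of $z$ is at most $1$. Indeed, the load is zero except in the following cases.
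\begin{itemize}
\item The pair $z=xy$ is a non-edge contained in $S$. The expectation is the sum of $\omega(P)$ over the paths for $xy$, which is at most $1$.
\item The pair $z=uv$ is an edge disjoint from $S$. The expectation is at most $\frac{p^2}{q(u)q(v)}\sum_{xy}|F_{xy}(uv)|\le1$.
\item The pair $z=xu$ is an edge with $x\in S$ and $u\notin S$. The expectation is at most $p|U\setminus N(x)|\,\nu_x(u)/q(u)$, which is at most $1$ by~\eqref{eq-first}.
\end{itemize}

Any three vertices lie on $O(t^{r-1})$ paths with $r$ internal vertices. So for every $S$, the paths through three given vertices have total weight $O(1/t)$. This has two consequences. First, the hyperedges containing two given pairs have total weight $O(1/t)$. Second, changing whether one vertex outside $z$ belongs to $S$ changes the load of $z$ by $O(1/t)$. By the bounded differences inequality~\cite{McD}, each load exceeds $1+\delta$ with probability $e^{-\Omega(t)}$.

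Similarly, one vertex affects $Z=e(S)+\sum_Pw(P)$ by $O(t)$, and the expectation of $Z$ is at least $(1-3\delta)p^2\binom{|U|}2$. Hence we can fix $S$ so that $|S|=t+o(t)$, all loads are at most $1+\delta$, and $Z\ge(1-3\delta-o(1))t^2/2$.

Apply Theorem~\ref{thm-kahn} to the hyperedges of positive weight, with weights $w/(1+\delta)$. The matching consists of edge-disjoint paths that join distinct non-adjacent pairs of $S$ and have no internal vertex in $S$. Together with the edges of $H[S]$, they form a strong immersion of a graph with vertex set $S$ and at least $(1-5\delta-o(1))t^2/2$ edges. Since $\delta$ is small, Lemma~\ref{lem-complete} finishes the proof.
\end{proof}

\begin{definition}
A graph $H$ with at least $t$ vertices is \emph{$(k,\ell,d)$-tight} if
\[e_d(Y)\le kt|Y|-\ell t^2\]
for all $Y\subseteq V(H)$ with $|Y|\ge t$, and equality holds for $Y=V(H)$.
\end{definition}

The next lemma is the key step. It is a fractional relative of the classical correspondence between edge counts and orientations with prescribed outdegrees, due to Hakimi~\cite{Hakimi}.

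\begin{lemma}\label{lem-flow}
Let $H$ be $(k,\ell,d)$-tight, where $0<\ell\le1/2$ and $k\ge\ell+1/2$. Let $U$ be a pool such that $U=V(H)$ or $p\le1/2$. Then there are flows $F_{xy}$ from $\nu_x$ to $\nu_y$, for all unordered pairs $xy$ of vertices of $U$, such that every edge $e$ satisfies
\[\max_{xy}|F_{xy}(e)|\le\frac1{\ell t^2}\qquad\text{and}\qquad\sum_{xy}|F_{xy}(e)|\le\frac1{4\ell p^2}.\]
\end{lemma}
\begin{proof}
We first show that all $x\in U$ and $Y\subseteq V(H)$ satisfy
\begin{equation}\label{eq-slack}
kt|Y|-e_d(Y)\ge\ell t^2\nu_x(Y).
\end{equation}
For $|Y|\ge t$, this follows from tightness. Suppose that $s=|Y|/t<1$. The vertex $x$ has at least $(1-s)t$ neighbors outside $Y$, and the values of $q$ differ by a factor of at most two. Hence $\nu_x(Y)\le2s/(1+s)\le s(2-s)$. On the other hand,
\[kt|Y|-e_d(Y)\ge t^2s\Bigl(k-\frac s2\Bigr)\ge t^2s\Bigl(\ell+\frac{1-s}2\Bigr)\ge\ell t^2s(2-s).\]
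This proves~\eqref{eq-slack}. Now define
\[\sigma(v)=\frac{kt-\frac12\min(\deg v,d)}{\ell t^2}.\]
This function may take negative values, but tightness gives $\sigma(V(H))=1$. For every $Y$, we have $\ell t^2\sigma(Y)\ge kt|Y|-e_d(Y)-|\partial Y|/2$. By~\eqref{eq-slack}, it follows that $\nu_x(Y)-\sigma(Y)\le|\partial Y|/(2\ell t^2)$. So there is a flow $F_x$ from $\nu_x$ to $\sigma$ with $|F_x(e)|\le1/(2\ell t^2)$ for all $e$.

Let $F_{xy}=F_x-F_y$. For a fixed oriented edge $e$, the numbers $F_x(e)$ lie in an interval of length $1/(\ell t^2)$, which gives the first bound. Each point of this interval separates at most $|U|^2/4$ pairs of these numbers. Integrating over the interval, we get $\sum_{xy}|F_{xy}(e)|\le|U|^2/(4\ell t^2)=1/(4\ell p^2)$.
\end{proof}

\begin{lemma}\label{lem-small}
For all $C,\eps>0$, the following holds for large $t$. If $t\le|V(G)|\le Ct$ and $G$ has at least $t|V(G)|-t^2/2$ edges, then $\si(G)\ge(1-\eps)t$.
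\end{lemma}
\begin{proof}
Among the sets $X$ of at least $t$ vertices, choose one maximizing $k=(e(X)+t^2/2)/(t|X|)$, and let $n=|X|$. Then $k\ge1$ and $H=G[X]$ is $(k,1/2,\infty)$-tight. The number of non-adjacent pairs of $H$ is at most
\[n^2/2-(tn-t^2/2)=(n-t)^2/2.\]
If $n\le(1+\eps/5)t$, we are done by Lemma~\ref{lem-complete} with $\gamma=\eps/5$. Otherwise $n-1\ge t$, and comparing $X$ with $X\setminus\{v\}$ shows that every vertex $v$ has degree at least $kt\ge t$ in $H$. So $X$ is a pool, with $p=t/n$. The flows of Lemma~\ref{lem-flow} have absolute value at most $2/t^2$ on each edge. Summed over the non-adjacent pairs, this gives at most $(n-t)^2/t^2=(1-p)^2/p^2$. Hence Lemma~\ref{lem-round} applies, with $\eps/5$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-edges}]
Let $G$ be the given graph. It suffices to show that $\si(G)\ge(1-2\eps)t$ for each fixed $\eps\le1/5$. If $n\le t/\eps$, this follows from Lemma~\ref{lem-small}. Otherwise, $G$ has at least $an$ edges, where $a=(1-\eps/2)t$. Let $\eta=\eps/2$ and $t'=\lfloor(1-\eps)t\rfloor$, so that $a-\eta t'\ge t'$.

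Suppose that $\si(G)<(1-\eta)t'$, and apply Lemma~\ref{lem-reduce} with $t'$ and $d=\infty$. The resulting graph $H$ has minimum degree at least $t'$, and hence at most $Ct'$ vertices. It also has at least $t'|V(H)|$ edges, contrary to Lemma~\ref{lem-small}. Thus $\si(G)\ge(1-\eta)t'\ge(1-2\eps)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\eta=10^{-4}$. We prove that for large $t$, every graph $G$ of minimum degree at least $d=1.938t$ satisfies $\si(G)\ge(1-\eta)t$. Applying this with $\lceil t/(1-\eta)\rceil$ in place of $t$ gives the theorem.

Suppose that $\si(G)<(1-\eta)t$. If $X\subseteq V(G)$ and exactly $L$ vertices have degree less than $t$ in $G[X]$, then
\begin{equation}\label{eq-low}
e_d(X)\le0.969\,t|X|-0.469\,tL.
\end{equation}
Lemma~\ref{lem-reduce} with $a=d/2$ gives a set $X_0$ with $e_d(X_0)\ge(0.969-\eta)t|X_0|$. In particular, $|X_0|\ge t$. By~\eqref{eq-low}, more than half of the vertices of $G[X_0]$ have degree at least $t$, and so $|X_0|\le Ct$. Define
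\[k(\ell)=\max\Bigl\{\frac{e_d(X)+\ell t^2}{t|X|}:X\subseteq X_0,\ |X|\ge t\Bigr\}\qquad(1/4\le\ell\le1/2),\]
and let $X_\ell$ attain the maximum. Then $G[X_\ell]$ is $(k(\ell),\ell,d)$-tight and $k(\ell)\ge0.969-\eta$. The function $k$ is continuous and piecewise linear, and its derivative is $t/|X_\ell|$ wherever it exists. By Lemma~\ref{lem-small}, we have $k(1/2)<1$. We obtain a contradiction by showing that the sets $X_\ell$ are small.

Fix $\ell\in(1/4,4/9]$, and note that $k(\ell)>\ell+1/2$. Let $U$ be the set of vertices of degree at least $t$ in $G[X_\ell]$. Since $e_d(X_\ell)\ge(0.969-\eta)t|X_\ell|-\ell t^2$, inequality~\eqref{eq-low} gives
\[|X_\ell\setminus U|\le3\eta|X_\ell|+t.\]
Let $p_\ell=1-1/(2\sqrt\ell)\le1/4$. If $|U|\ge t/p_\ell$, then $U$ is a pool with $p\le p_\ell$, and so $1/(4\ell)\le(1-p)^2$. Lemmas~\ref{lem-flow} and~\ref{lem-round} then give $\si(G)\ge(1-\eta)t$, a contradiction. Hence $(1-3\eta)|X_\ell|\le t+t/p_\ell$, that is,
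\[\frac t{|X_\ell|}\ge(1-3\eta)\frac{2\sqrt\ell-1}{4\sqrt\ell-1}.\]
In particular $t/|X_{4/9}|\ge(1-3\eta)/5$. Using $X_{4/9}$ in the definition of $k(1/2)$, we get $k(1/2)\ge k(4/9)+(1-3\eta)/90$. The substitution $w=4\sqrt\ell-1$ gives
\[\int_{1/4}^{4/9}\frac{2\sqrt\ell-1}{4\sqrt\ell-1}\,\mathrm d\ell=\frac1{16}\int_1^{5/3}\Bigl(w-\frac1w\Bigr)\mathrm dw=\frac1{16}\Bigl(\frac89-\ln\frac53\Bigr)>0.023.\]
Therefore $k(1/2)\ge0.969-\eta+(1-3\eta)(0.023+1/90)>1$, which is a contradiction.
\end{proof}

The corollary follows by a Kempe chain argument of the kind used in~\cite{AL,GLW}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\si(G)<t$ and $\chi(G)=c+1$. We can assume that all proper subgraphs of $G$ are $c$-colorable. By Theorem~\ref{thm-main}, some vertex $v$ has degree less than $1.94t$. Fix a $c$-coloring of $G-v$. Every color appears on $N(v)$. Hence the set $S$ of neighbors of $v$ whose color appears on $N(v)$ only once satisfies $|S|\ge2c-\deg v$.

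Any two vertices of $S$ are joined in $G-v$ by a path using only their two colors, since otherwise a Kempe exchange would free a color for $v$. These paths are edge-disjoint and have no internal vertices in $S$. With the edges from $v$ to $S$, they form a strong immersion of $K_{|S|+1}$. Thus $2c-1.94t<|S|\le t-2$, and so $\chi(G)<1.47t$.
\end{proof}

\section{The Proof of Theorem~\ref{thm-lower}}\label{sec-lower}

As in the examples of Collins and Heenehan~\cite{CH}, we attach nearly complete graphs along a small edge cut. Their cuts have fewer than $t$ edges, whereas ours has quadratically many. Its edges raise the degrees by a linear amount, but few of them can be used by the paths of an immersion.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Take a clique $W$ divided into six parts of size $3r$, and a disjoint clique $T$ divided into six parts of size $r$. Join the $i$-th part of $W$ completely to the $j$-th part of $T$ whenever $i\ne j$. Let $G$ consist of this graph, a disjoint copy of it on $W'\cup T'$, and a $2r$-regular bipartite graph between $T$ and $T'$. The vertices of $W\cup W'$ have degree $(18r-1)+5r$, and those of $T\cup T'$ have degree $(6r-1)+15r+2r$. Hence $G$ is $(23r-1)$-regular, and it has $48r$ vertices.

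Suppose that $G$ contains an immersion of $K_t$, where $t=22r+1$, and let $S$ be its set of branch vertices. Every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq-cut}
|\partial X|\ge|S\cap X|\cdot|S\setminus X|.
\end{equation}
By symmetry, we can assume that $y=|S\cap(W'\cup T')|\le11r$. Exactly $12r^2$ edges leave $W'\cup T'$. Thus~\eqref{eq-cut} gives $11ry\le12r^2$, and so $y<2r$.

Let $j=|S\cap T|$ and $X=W\cup(T\setminus S)$. The number of branch vertices outside $X$ is $m=j+y<8r$. Since $S\cap X\subseteq W$, we also have $m\ge t-18r>4r$. The function $z\mapsto z(19r-z)$ is increasing on $[0,8r]$, and therefore
\begin{align*}
|\partial X|&=15rj+(6r-j)(j+2r)\\
&=j(19r-j)+12r^2\\
&\le m(19r-m)+3rm\\
&<m(t-m).
\end{align*}
This contradicts~\eqref{eq-cut}.
\end{proof}

\end{document}
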